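\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Local Well-Posedness for Viscous Gaseous Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jang's local well-posedness theorem for the spherically symmetric Navier-Stokes-Poisson system with a vacuum free boundary, in the original energy space and for every $\gamma>1$. The problem is rewritten as one scalar equation without spatial derivatives, which is solved by a single contraction.
\end{abstract}

\section{Formulation and Notation}

A viscous polytropic gas held together by its own gravity obeys the Navier-Stokes-Poisson system
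\[
\rho_t+\nabla\cdot(\rho\mathbf u)=0,\qquad
\rho(\mathbf u_t+\mathbf u\cdot\nabla\mathbf u)+\nabla p+\rho\nabla\Phi=\mu\Delta\mathbf u,\qquad
\Delta\Phi=4\pi\rho
\]
in three dimensions. Here $\rho$ is the density, $\mathbf u$ the velocity and $p=A\rho^\gamma$ the pressure, with constants $A,\mu>0$ and $\gamma>1$. For a spherical star of radius $R(t)$ we write $r=|\mathbf x|$ and $\mathbf u=u\,\mathbf x/r$. In $0<r<R(t)$ the system becomes
\begin{equation}\label{E}
\begin{split}
&\rho_t+\frac1{r^2}(r^2\rho u)_r=0,\\
&\rho(u_t+uu_r)+p_r+\frac{4\pi\rho}{r^2}\int_0^r\rho s^2ds=\mu\Big(u_r+\frac{2u}r\Big)_r .
\end{split}
\end{equation}
We require $\rho>0$ for $r<R(t)$, and
\begin{equation}\label{BC}
u(t,0)=0;\qquad \dot R=u,\quad \rho=0,\quad \mu u_r-p=0\quad\text{at }r=R(t).
\end{equation}
By a \emph{solution} we mean a triple $R,\rho,u$, continuous up to the boundary and up to $t=0$, for which the derivatives in \eqref{E} are locally square integrable and \eqref{E}, \eqref{BC} hold almost everywhere. The stress condition is a limit as $r\uparrow R(t)$. The main examples are the stationary Lane-Emden stars with $\frac65<\gamma<2$, whose density vanishes like $(R-r)^{1/(\gamma-1)}$.

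Let $R_0,\rho_0,u_0$ be the initial data, where $\rho_0$ is continuous on $[0,R_0]$, vanishes only at $R_0$, and is normalized by $\int_0^{R_0}\rho_0s^2ds=1$. Put $p_0=A\rho_0^\gamma$. In the mass coordinate $x=\int_0^r\rho s^2ds\in[0,1]$, with $D_t=\partial_t+u\partial_r$ and $D_x=(\rho r^2)^{-1}\partial_r$, the problem reads
\begin{equation}\label{L}
\begin{split}
&D_t\rho+\rho^2D_x(r^2u)=0,\qquad D_tu+\frac{4\pi x}{r^2}=r^2D_x\big(\mu\rho D_x(r^2u)-p\big),\\
&r^3=3\int_0^x\frac{dx'}{\rho},\qquad u|_{x=0}=0,\qquad \rho|_{x=1}=(\mu\rho r^2D_xu-p)|_{x=1}=0 .
\end{split}
\end{equation}
The change of variables is a $C^1$ diffeomorphism in the interior, so solutions of the two problems correspond to each other.

We mostly label a particle by its initial radius $y$, so that $x=\int_0^y\rho_0s^2ds$. If $u_r$ is bounded, then $u$ has a bi-Lipschitz flow $r=\eta(t,y)$ with $\eta(0,y)=y$. Put $v=\eta_t$ and $J=\eta^2\eta_y/y^2$. Conservation of mass says $\rho=\rho_0/J$. In terms of the effective viscous flux $F=\mu\nabla\cdot\mathbf u-p$, what remains of the problem is
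\begin{gather}
F_y=\rho_0\frac{y^2}{\eta^2}\Big(v_t+\frac{4\pi x}{\eta^2}\Big),\qquad F=\mu\frac{J_t}J-p_0J^{-\gamma},\label{F}\\
F=2\mu v/\eta\quad\text{at }y=R_0.\label{FB}
\end{gather}

Symmetric flows around a solid core were studied by Okada and Makino \cite{OM} and by Zlotnik and Ducomet \cite{ZD}. Jang \cite{J} proved local well-posedness with both the center and the vacuum boundary present. Her proof couples weighted Eulerian and Lagrangian energy estimates, and repeats them along an iteration. Luo, Xin and Zeng \cite{LXZ} and Cheng, Lin and Wang \cite{CLW} constructed solutions in spaces of lower regularity in their work on the stability of steady stars. Related vacuum problems have been solved by weighted energy methods without symmetry \cite{GWW,LY} and, recently, with degenerate viscosity \cite{WZZ}. Our purpose is to prove Jang's theorem without any nonlinear energy estimate.

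We first recall her energy. Fix $0<r_0<r_1<r_2<R_0$ and $d>0$ with $2d<r_0$ and $3d<r_2-r_1$, and let $x_i=\int_0^{r_i}\rho_0s^2ds$. Let $\chi(x)$ and $\zeta(r)$ be smooth with values in $[0,1]$, where $\chi=0$ for $x\le x_0$, $\chi=1$ for $x\ge x_1$, $\zeta=1$ for $r\le r_1+d$, and $\zeta=0$ for $r\ge r_2-d$. Then $\mathcal E=\mathcal E_E+\mathcal E_L$, where
\begin{align*}
\mathcal E_E={}&\frac12\sum_{|\alpha|\le3}\int\zeta\big\{A\gamma\rho^{\gamma-2}|\partial^\alpha\rho|^2+\rho|\partial^\alpha\mathbf u|^2\big\}d\mathbf x,\\
\mathcal E_L={}&\int_{x_0}^1\chi\Big\{\frac{A\rho^{\gamma-1}}{\gamma-1}+\frac12\sum_{j=0}^3|D_t^ju|^2
+\frac\mu2\sum_{j=0}^2\Big(\rho r^4|D_t^jD_xu|^2+\frac{2|D_t^ju|^2}{\rho r^2}\Big)\\
&+\sum_{j=0}^2\rho^{2\gamma-2}r^4|D_t^jD_x\rho|^2+\frac12\sum_{j=0}^1\rho^{4\gamma-2}r^8|D_t^jD_x^2\rho|^2
+\frac12\rho^{8\gamma-2}r^{12}|D_x^3\rho|^2\Big\}dx,
\end{align*}
and $\partial^\alpha$ runs over derivatives in $(t,\mathbf x)$.

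As usual, the time derivatives in $\mathcal E(0)$ are computed from the equations. Thus $v_0=u_0$, and the initial value $v_{j+1}$ of $\partial_t^{j+1}v$ is defined by applying $\partial_t^j$ formally to \eqref{F} at $t=0$, for $j=0,1,2$. The other derivatives follow from $\rho=\rho_0/J$ and the chain rule. The data are \emph{compatible} if \eqref{FB}, differentiated $j=0,1,2$ times, also holds at $t=0$. In \cite{J} compatibility is assumed in the construction (Section 5 there) and left implicit in the statement. We show that it is necessary, so stating it costs no generality. Stationary stars are of course compatible.

Let $H=L^2((0,R_0),y^2dy)$, with inner product $\langle\cdot,\cdot\rangle$. We write $C^kY=C^k([0,T];Y)$, $CY=C^0Y$ and $L^2Y=L^2(0,T;Y)$, and $\|\cdot\|_\infty$ is the supremum in all variables. Functions of $y$ are also viewed as radial functions of $\mathbf y$ in the ball $B_{R_0}\subset\mathbb R^3$. Bold letters denote the associated vector fields, as in $\mathbf v=v\,\mathbf y/y$, for which $|\nabla\mathbf v|^2=v_y^2+2(v/y)^2$. The average over balls is
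\[
Mf(y)=\frac3{y^3}\int_0^yf(s)s^2ds=3\int_0^1f(s\mathbf y)s^2ds .
\]
By Minkowski's inequality, $M$ is bounded on $L^\infty$, $W^{1,\infty}$ and $H^k$, $k\ge0$, of any ball centered at the origin. In particular it is bounded on $H$.

Put $\Sigma=(x_0,1)$, $\sigma=\rho_0^\gamma$ and $\lambda_k=|D_x^k\rho_0|/\rho_0$. We use the assumption $\mathcal E(0)<\infty$ through its consequences
\begin{gather}
\rho_0\in H^3_{\rm loc}(B_{R_0}),\qquad \sigma\lambda_1,\ \sigma^2\lambda_2,\ \sigma^4\lambda_3\in L^2(\Sigma,dx),\label{D1}\\
v_j',\ v_j/y\in H\quad(j\le2),\qquad \sqrt{\rho_0}\,v_3\in H.\label{D2}
\end{gather}
These are read from $\mathcal E_L(0)$ for $y\ge r_1$ and from $\mathcal E_E(0)$ for $y<r_1+d$, with two remarks. First, $dx/dy=\rho_0y^2$, so local $H^3$ regularity of $\rho_0$ in $0<y<R_0$ means the same in $x$ and in $y$. Second, each term of $\nabla^iD_t^j\mathbf u$ with $i+j\le3$ has at most one factor $\partial^\alpha\mathbf u$ with $|\alpha|\ge2$, and its other factors lie in $H^2\subset L^\infty$.

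Our first result says that regularity in time controls the whole energy.

\begin{theorem}\label{reg}
Let $\rho_0$ satisfy \eqref{D1}. Let $\eta$ solve \eqref{F} on $[0,T]$ with $\eta(0,y)=y$, $|\eta-y|<d$, $\inf\eta_y>0$ and
\begin{equation}\label{time}
\eta_y,\ \eta/y\in C^2L^\infty\cap C^3H,\qquad \sqrt{\rho_0}\,\eta\in C^4H .
\end{equation}
Then $\mathcal E(t)$ is finite and continuous on $[0,T]$.
\end{theorem}

The main result is Theorem 1.2 of \cite{J}, to which we add the necessity of compatibility.

\begin{theorem}\label{main}
Let $\gamma>1$, and let the data be compatible with $\mathcal E(0)<\infty$. Then for some $T^*>0$ the problem \eqref{E}, \eqref{BC} has a solution on $[0,T^*]$ with
\[
\sup_{0\le t\le T^*}\mathcal E(t)\le2\mathcal E(0).
\]
It is the only solution with bounded energy, and in the mass coordinate it is the only such solution of \eqref{L}. Conversely, the data of any solution with bounded energy are compatible.
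\end{theorem}

Since $\rho=\rho_0/J$ and the flow is bi-Lipschitz, the density keeps its initial rate of vanishing. In particular the physical vacuum behavior $\rho\sim(R(t)-r)^{1/(\gamma-1)}$ persists.

The main idea is the choice of unknown. We define $q$ by $y/\eta=Mq$ and integrate \eqref{F} from the boundary. The equation and its boundary condition become
\[
Kq_{tt}+Lq_t=N(q),
\]
where $K$ is a fixed positive compact operator, $L$ is a multiple of the identity plus an operator of rank one, and $N$ contains no spatial derivative. Moreover $K$ maps $H$ into $L^\infty$, so the equation itself turns $L^2$ bounds into pointwise bounds. The density is only a bounded coefficient here, and neither the center nor the vacuum needs separate treatment. One contraction gives \eqref{time}. The bound $2\mathcal E(0)$ then follows from continuity, and the differential inequality for $\mathcal E$ in \cite{J} is not needed.

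Several ingredients are borrowed. Recovering the density from the flux by an ordinary differential equation goes back to Kazhikhov and Shelukhin \cite{KS}; see Li \cite{Li} for flow map coordinates with vacuum in one dimension. The identity closest to ours is the integrated momentum equation of Liu \cite{Liu}, who uses it for a priori pointwise bounds. Writing $r^{-2}D_tu$ as $D_t(u/r^2)+2u^2/r^3$, which is what leads to $1/\eta$, is a familiar step in density estimates for symmetric flows. That the divergence of a radial field bounds its gradient in $L^\infty$ is used by Huang \cite{Hu}. Fixed point arguments with bounded strain were developed for one-dimensional viscoelasticity by Andrews \cite{A} and Pego \cite{P}, and Danchin \cite{D} solves the compressible equations without vacuum by contraction in Lagrangian coordinates. We have not seen the equation for $q$ elsewhere. No result of these papers is assumed below.

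Sections \ref{sb} and \ref{si} prove Theorem \ref{reg}. Section \ref{sq} derives the equation for $q$, Section \ref{sl} solves its linear part, and Section \ref{sm} proves Theorem \ref{main}.

\section{Boundary Regularity in Lagrangian Coordinates}\label{sb}

In this section and the next, $\eta$ is as in Theorem \ref{reg}. The space $C^2L^\infty\cap C^3H$ is stable under smooth functions, so it contains $J$ and $1/J$, and $F\in C^1L^\infty$.

Call a unital Banach algebra $Y\hookrightarrow L^\infty$ of complex functions \emph{admissible} if $f\in Y$ and $\inf|f|>0$ imply $1/f\in Y$. By Cauchy's formula $f^s=\frac1{2\pi i}\oint z^s(z-f)^{-1}dz$, real powers then act smoothly on the real $f\in Y$ with $\inf f>0$. All spatial regularity will come from the following lemma.

\begin{lemma}\label{ode}
If $Y$ is admissible, $p_0\in Y$ and $F\in C^kY$, then $J\in C^{k+1}Y$.
\end{lemma}

\begin{proof}
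The definition of $F$ says that $\mu\,\partial_tJ^\gamma=\gamma(FJ^\gamma+p_0)$. Hence
\[
J^\gamma=e^{\Theta}\Big(1+\frac\gamma\mu\,p_0\int_0^te^{-\Theta}d\tau\Big),\qquad \Theta=\frac\gamma\mu\int_0^tF\,d\tau\in C^{k+1}Y.\qedhere
\]
\end{proof}

On $\Sigma$ we measure derivatives against the weights
\[
w_0=1,\qquad w_1=\rho_0^{-1}+\lambda_1,\qquad w_2=w_1^2+\lambda_2,\qquad w_3=w_1w_2+\lambda_3 .
\]
They are locally integrable and satisfy $w_iw_j\le w_{i+j}$ and $w_i\le Cw_{i+1}$. For $k\le3$ let $Y^k$ be the space of functions on $\Sigma$ with finite norm $\max_{i\le k}\|D_x^if/w_i\|_\infty$. The product and chain rules show that $Y^k$ is admissible and that $p_0\in Y^3$.

\begin{lemma}\label{weights}
The functions $\sigma w_1$, $\sigma^2w_2$ and $\sigma^4w_3$ belong to $L^2(\Sigma)$.
\end{lemma}

\begin{proof}
Let $\ell=D_x\rho_0/\rho_0$. By \eqref{D1},
\[
D_x(\sigma^2\ell)=(2\gamma-1)(\sigma\ell)^2+\sigma^2D_x^2\rho_0/\rho_0
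\]
is integrable, so $\sigma^2\ell$ is bounded. Also
\[
D_x(\sigma^4\ell^3)=(4\gamma-3)(\sigma\ell)^4+3\sigma^4\ell^2D_x^2\rho_0/\rho_0\ge\tfrac12(\sigma\ell)^4-\tfrac92(\sigma^2\lambda_2)^2 .
\]
Since $\rho_0\to0$ as $x\to1$, there are points arbitrarily close to $1$ where $\ell\le0$. Integrating from $x_0$ to these points gives $\sigma\ell\in L^4$. As $\sigma/\rho_0$ is bounded, we have $\sigma w_1\in L^4$ and $\sigma^2w_1\in L^\infty$. Therefore $\sigma^2w_2=(\sigma w_1)^2+\sigma^2\lambda_2$ and $\sigma^4w_3=(\sigma^2w_1)(\sigma^2w_2)+\sigma^4\lambda_3$ are in $L^2$.
\end{proof}

\begin{lemma}\label{EL}
$\mathcal E_L$ is finite and continuous on $[0,T]$.
\end{lemma}

\begin{proof}
We have $dx=\rho_0y^2dy$ and $D_x=(\rho_0y^2)^{-1}\partial_y$. So, up to factors in $CL^\infty$, the velocity terms are the squared $H$ norms of $\sqrt{\rho_0}\,\partial_t^jv$ for $j\le3$ and of $\partial_t^jv_y$, $\partial_t^jv/y$ for $j\le2$. They are continuous by \eqref{time}, and so is $\int\chi\rho^{\gamma-1}dx$.

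For the remaining terms we use
\[
D_xF=\frac{v_t}{\eta^2}+\frac{4\pi x}{\eta^4},\qquad D_x(\eta^3)=\frac{3J}{\rho_0}.
\]
On $\Sigma$ the function $\eta$ is bounded below, and $\eta\in C^3H^1(r_0,R_0)\subset C^3L^\infty$. The first identity gives $F\in C^1Y^1$, so $J\in C^2Y^1$ by Lemma \ref{ode}. The second identity then gives $\eta^3\in C^2Y^2$, hence $\eta\in C^2Y^2$ and $v_t\in CY^2$. Now the first identity gives $F\in CY^3$, so $J\in C^1Y^3$.

Thus $1/J\in C^2Y^1\cap C^1Y^3$. Since $\rho=\rho_0/J$, every derivative $D_t^jD_x^k\rho$ that occurs in $\mathcal E_L$ is $\rho_0w_k$ times an element of $CL^\infty$. The corresponding integrand is an element of $CL^\infty$ times $(\sigma w_1)^2$, $(\sigma^2w_2)^2$ or $(\sigma^4w_3)^2$. These are integrable by Lemma \ref{weights}.
\end{proof}

\section{Interior Regularity in Eulerian Coordinates}\label{si}

The same argument works on any ball $B=B_{R'}$ with $R'<R_0$, with the admissible algebras $W^{1,\infty}(B)$, $H^2(B)$ and $H^3(B)$. By \eqref{D1}, all three contain $\rho_0$, $M\rho_0$ and $p_0$.

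\begin{lemma}\label{EE}
For $|\alpha|\le3$, the Eulerian derivatives $\partial^\alpha\rho$ and $\partial^\alpha\mathbf u$, composed with $\boldsymbol\eta$, belong to $CL^2(B)$.
\end{lemma}

\begin{proof}
Put $b=y/\eta$. Then
\[
\nabla F=\rho_0b^2\Big(\mathbf v_t+\frac{4\pi}3b^2(M\rho_0)\,\mathbf y\Big),\qquad b=(MJ)^{-1/3},\qquad \boldsymbol\eta=\mathbf y/b .
\]
By \eqref{time}, $\mathbf v_t\in CL^\infty\cap C^1H^1\cap C^2L^2$. We apply these identities and Lemma \ref{ode} three times, each line using the one before:
\begin{align*}
\mathbf v_t\in CL^\infty&\ \Longrightarrow\ F\in CW^{1,\infty}\ \Longrightarrow\ J,b\in C^1W^{1,\infty};\\
\mathbf v_t\in C^1H^1&\ \Longrightarrow\ F\in C^1H^2\ \Longrightarrow\ J,b,\boldsymbol\eta\in C^2H^2;\\
\mathbf v_t=\boldsymbol\eta_{tt}\in CH^2&\ \Longrightarrow\ F\in CH^3\ \Longrightarrow\ J,b,\boldsymbol\eta\in C^1H^3.
\end{align*}
Recall also that $1/J\in C^3L^2$. Hence $\rho_0/J$, $\mathbf v$ and $\boldsymbol\eta$ lie in $C^jH^{3-j}$ for $0\le j\le3$. Their derivatives in $(t,\mathbf y)$ of order at most one are in $CL^\infty$, those of order two are in $CL^4$, and those of order three are in $CL^2$.

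By the chain rule, an Eulerian derivative of order at most three is a sum of products of such derivatives and powers of $1/J$. Apart from factors in $CL^\infty$, each product contains either one derivative of order three or at most two of order two. It therefore belongs to $CL^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Take $R'=r_2$. Since $|\eta-y|<d$, the support of $\zeta$ lies in $\boldsymbol\eta(t,B)$. After the substitution $\mathbf x=\boldsymbol\eta(t,\mathbf y)$, the weights in $\mathcal E_E$ and the Jacobian $J$ belong to $CL^\infty(B)$. So $\mathcal E_E$ is continuous by Lemma \ref{EE}, and $\mathcal E_L$ is continuous by Lemma \ref{EL}.
\end{proof}

\section{Integrating the Momentum Equation}\label{sq}

Let $H_\rho=L^2((0,R_0),\frac13\rho_0y^4dy)\supset H$, with inner product $(\cdot,\cdot)_\rho$. Define
\[
If(y)=\int_y^{R_0}\rho_0(s)f(s)\,s\,ds,\qquad K=IM,\qquad \bar f=Mf(R_0),\qquad Lf=\mu(3f-2\bar f).
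\]
We need three facts about these operators.
\begin{itemize}
\item[(i)] By Fubini's theorem, $\langle If,g\rangle=(f,Mg)_\rho$. So $I:H_\rho\to H$ is bounded and is the adjoint of $M:H\to H_\rho$. Both are injective, as differentiation shows.
\item[(ii)] By the Cauchy-Schwarz inequality, $I$ maps $H$ boundedly into $C^{1/2}[0,R_0]$. So $I$ and $K$ are bounded from $H$ to $L^\infty$, and $K$ is compact on $H$.
\item[(iii)] The map $f\mapsto\bar f$ is the orthogonal projection of $H$ onto the constants. So $L$ is self-adjoint with $\mu\le L\le3\mu$, and $L^{-1}g=(g+2\bar g)/(3\mu)$ is bounded on $L^\infty$.
\end{itemize}

Now put $b=y/\eta$ and $q=b+\frac13yb_y$. Then
\begin{equation}\label{bq}
b=Mq,\qquad \frac\eta y=\frac1b,\qquad \eta_y=\frac{4b-3q}{b^2},\qquad J=\frac{4b-3q}{b^4}.
\end{equation}
Thus $(q,b)$ and $(\eta_y,\eta/y)$ are smooth functions of each other. We write $U=(q,Mq,\bar q)$, which equals $\mathbf 1=(1,1,1)$ at $t=0$. Since $v=-yb_t/b^2$ and $x=\frac13y^3M\rho_0$, equations \eqref{F} and \eqref{FB} become
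\begin{equation}\label{Fb}
F_y=\rho_0y\,(h-b_{tt}),\qquad F|_{y=R_0}=-2\mu\frac{\bar q_t}{\bar q},\qquad\text{where}\quad h=\frac{2b_t^2}b+\frac{4\pi}3b^4M\rho_0 .
\end{equation}
Integrating from $y$ to $R_0$, we see that the two equations together are equivalent to
\[
Ib_{tt}+\partial_t\Lambda(U)+p_0J^{-\gamma}=Ih,\qquad \Lambda(U)=-\mu\log\frac{(4b-3q)\,\bar q^{\,2}}{b^4}.
\]
We have $\nabla\Lambda(\mathbf 1)=\mu(3,0,-2)$, so $\nabla\Lambda(\mathbf 1)\cdot U_t=Lq_t$. With $a(U)=\nabla\Lambda(\mathbf 1)-\nabla\Lambda(U)$, the problem is therefore
\begin{equation}\label{Q}
Ib_{tt}+Lq_t=N(q):=n+Ih,\qquad n=a(U)\cdot U_t-p_0J^{-\gamma}.
\end{equation}
Here $Ib_{tt}=Kq_{tt}$ whenever $q_{tt}\in H$. Both $n$ and $h$ are functions of $(y,U,U_t)$. They are smooth in $(U,U_t)$ for $|U-\mathbf 1|\le\frac1{10}$, with bounds uniform in $y$, and $a(\mathbf 1)=0$.

Let $q_j,b_j,N_j$ be the formal $j$-th time derivatives of $q,b,N(q)$ at $t=0$, computed from $v_0,\dots,v_3$.

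\begin{lemma}\label{data}
For compatible data with $\mathcal E(0)<\infty$ we have $q_1,q_2\in L^\infty$, $q_3\in H$, $b_4\in H_\rho$, and $b_j=Mq_j$ for $j\le3$. Moreover
\begin{equation}\label{jets}
Ib_{j+2}+Lq_{j+1}=N_j\in L^\infty\qquad(j=0,1,2).
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta_j=v_j'+2v_j/y$, so that $v_j/y=\frac13M\theta_j$. By \eqref{D2}, $v_1,v_2\in L^2(dy)$. At $t=0$ we have $F=\mu\theta_0-p_0$, while $|F_y|\le C(1+|v_1|)$ is integrable on $(0,R_0)$. So $\theta_0$ is bounded, and hence so are $v_0/y$ and $v_0'$. Next, at $t=0$ we have $F_t=\mu\theta_1+O(1)$ and $|F_{ty}|\le C(1+|v_1|+|v_2|)$. So $\theta_1$, $v_1/y$ and $v_1'$ are bounded too.

The chain rule, \eqref{bq} and \eqref{D2} now give $q_1,q_2,b_1,b_2\in L^\infty$, $q_3,b_3\in H$ and $b_4+v_3/y\in H$, whence $b_4\in H_\rho$. For $j\le3$, the identity $(y^3b_j)'=3y^2q_j$ gives $b_j=Mq_j$, because $y^{-3}\notin H$.

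For $j\le2$ apply $\partial_t^j$ to \eqref{Fb} at $t=0$. The first equation holds by the definition of $v_{j+1}$. Its right side is integrable near $R_0$, so $\partial_t^jF$ has a limit there, and the second equation holds by compatibility. Integration gives the identity in \eqref{jets}. Finally, at $t=0$ we have $\partial_t^jh\in H$, and $\partial_t^jn\in L^\infty$ because $q_3$ enters it only with the coefficient $a(\mathbf 1)=0$. By (ii), $N_j\in L^\infty$.
\end{proof}

\section{Iteration Scheme}\label{sl}

From now on $T\le1$, and constants do not depend on $T$. The next lemma is the only energy estimate in the paper.

\begin{lemma}\label{lin}
For $f\in L^2H$ and $\beta\in H_\rho$ there is a unique $z\in L^2H$ such that
\begin{equation}\label{z}
Kz(t)+\int_0^t(Lz-f)\,d\tau=I\beta\qquad\text{for a.e. }t .
\end{equation}
It satisfies $Mz\in CH_\rho$, $Mz(0)=\beta$ and
\[
\|z\|_{L^2H}+\|Mz\|_{CH_\rho}\le C\big(\|\beta\|_{H_\rho}+\|f\|_{L^2H}\big).
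\]
\end{lemma}

\begin{proof}
For the equivalent inner product $\langle L\cdot,\cdot\rangle$ on $H$, the operator $L^{-1}K$ is compact, self-adjoint and positive. Take an orthonormal basis $e_k$ with $Ke_k=\kappa_kLe_k$ and $\kappa_k>0$. By (i), the functions $\phi_k=\kappa_k^{-1/2}Me_k$ are orthonormal in $H_\rho$. Put $f_k=\langle f,e_k\rangle$ and $\beta_k=(\beta,\phi_k)_\rho$. Then $\sum f_k^2=\langle f,L^{-1}f\rangle$ and $\sum\beta_k^2\le\|\beta\|_{H_\rho}^2$.

For $z=\sum c_ke_k$, equation \eqref{z} is equivalent to
\[
\kappa_kc_k'+c_k=f_k,\qquad \sqrt{\kappa_k}\,c_k(0)=\beta_k .
\]
This determines $c_k$ and gives $(\kappa_kc_k^2)'+c_k^2\le f_k^2$. So both $\sup_t\kappa_kc_k^2$ and $\int_0^Tc_k^2dt$ are at most $\beta_k^2+\int_0^Tf_k^2dt$. Summing over $k$, we find that $\sum c_ke_k$ converges in $L^2H$ and $Mz=\sum\sqrt{\kappa_k}\,c_k\phi_k$ converges in $CH_\rho$, with the stated bound. Letting $t\to0$ in \eqref{z} gives $IMz(0)=I\beta$, so $Mz(0)=\beta$.
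\end{proof}

We iterate on the right side of \eqref{Q}. Let $X_T$ be the set of $g\in H^3(0,T;H)\cap C^1L^\infty$ with $\partial_t^jg(0)=N_j$ for $j\le2$, and put
\[
|g|_T=\|\partial_t^3g\|_{L^2H}+\|g_t\|_\infty,\qquad
[q]_T=\|\partial_t^4q\|_{L^2H}+\|\partial_t^4Mq\|_{CH_\rho}+\|q_{tt}\|_\infty .
\]
Then $|g-\tilde g|_T$ is a complete metric on $X_T$. By Lemma \ref{data}, $X_T$ contains $g^*=N_0+tN_1+\frac12t^2N_2$.

Given $g\in X_T$, let $z$ solve \eqref{z} with $f=\partial_t^3g$ and $\beta=b_4$. Define $q=Sg\in H^4(0,T;H)$ by
\[
\partial_t^4q=z,\qquad \partial_t^jq(0)=q_j\quad(j\le3).
\]
By Lemma \ref{lin}, $Mq\in C^4H_\rho$ and $\partial_t^4Mq(0)=b_4$. Also $S$ commutes with restriction to shorter time intervals.

\begin{lemma}\label{S}
The function $q=Sg$ solves $Kq_{tt}+Lq_t=g$ and belongs to $C^2L^\infty$. For $g,\tilde g\in X_T$,
\[
[Sg-S\tilde g]_T\le C|g-\tilde g|_T .
\]
\end{lemma}

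\begin{proof}
By \eqref{jets}, the function $Kq_{tt}+Lq_t-g$ and its first time derivative vanish at $t=0$. By \eqref{z}, its second derivative equals $Ib_4+Lq_3-N_2=0$. So it vanishes, that is,
\[
q_t=L^{-1}(g-Kq_{tt}).
\]
Since $q_{tt}\in C^1H$, facts (ii) and (iii) give $q_t\in C^1L^\infty$.

Let $\delta$ denote differences. Lemma \ref{lin} with $\beta=0$ bounds the first two terms of $[\delta q]_T$. The last display gives $\|\delta q_{tt}\|_\infty\le C(\|\delta g_t\|_\infty+\|\partial_t^3\delta q\|_{CH})$, and $\|\partial_t^3\delta q\|_{CH}\le T^{1/2}\|\partial_t^4\delta q\|_{L^2H}$.
\end{proof}

\section{Existence and Uniqueness of Strong Solutions}\label{sm}

\begin{prop}\label{fix}
For small $T$, the map $g\mapsto N(Sg)$ is a contraction of the ball $\{g\in X_T:|g-g^*|_T\le1\}$ into itself.
\end{prop}

\begin{proof}
On the ball, $[Sg]_T\le[Sg^*]_1+C$. The linear map $q\mapsto U$ is bounded on $H$ and on $L^\infty$. Integrating in time from the initial values, we get for $q=Sg$
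\begin{equation}\label{U}
\|U-\mathbf 1\|_\infty\le CT,\qquad
\|U_t\|_\infty+\|U_{tt}\|_\infty+\|\partial_t^3U\|_{CH}+\|\partial_t^4U\|_{L^2H}\le C .
\end{equation}
Take $T$ so small that $|U-\mathbf 1|\le\frac1{10}$. For two points of the ball at distance $\varepsilon$ the initial values agree, so
\begin{equation}\label{dU}
[\delta q]_T\le C\varepsilon,\qquad
\|\delta U\|_\infty+\|\delta U_t\|_\infty+\|\delta U_{tt}\|_{CH}+\|\partial_t^3\delta U\|_{CH}\le CT^{1/2}\varepsilon .
\end{equation}

Let $\Psi(y,U,U_t)$ be either $n$ or $h$, and let $\Psi'$ be its gradient in $U_t$. By the chain rule,
\[
\partial_t\Psi=\Psi'\cdot U_{tt}+P_1,\qquad
\partial_t^3\Psi=\Psi'\cdot\partial_t^4U+P_2\cdot\partial_t^3U+P_3 .
\]
Here $\Psi',P_1$ are smooth functions of $(U,U_t)$ and $P_2,P_3$ are smooth functions of $(U,U_t,U_{tt})$, uniformly in $y$. They are bounded by \eqref{U}. As $q$ has the initial values $q_j$, it follows that $N(q)\in X_T$. By \eqref{dU},
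\[
|\delta\Psi'|+|\delta P_1|\le CT^{1/2}\varepsilon,\qquad |\delta P_2|+|\delta P_3|\le C\varepsilon .
\]
Since $\|\cdot\|_{L^2H}\le T^{1/2}\|\cdot\|_{CH}$, we obtain
\[
\|\partial_t\delta\Psi-\Psi'\cdot\delta U_{tt}\|_\infty+\|\partial_t^3\delta\Psi-\Psi'\cdot\partial_t^4\delta U\|_{L^2H}\le CT^{1/2}\varepsilon .
\]

For $\Psi=n$ we have $\Psi'=a(U)=O(T)$, so $|\delta n|_T\le CT^{1/2}\varepsilon$. For $\Psi=h$ we have $\Psi'=(0,4b_t/b,0)$. Since $I$ maps $H$ to $L^\infty$ and $H_\rho$ to $H$, \eqref{dU} gives
\[
|I\delta h|_T\le C\big(\|\delta b_{tt}\|_{CH}+T^{1/2}\|\partial_t^4\delta b\|_{CH_\rho}+T^{1/2}\varepsilon\big)\le CT^{1/2}\varepsilon .
\]
So the map has Lipschitz constant at most $\frac12$ for small $T$.

Finally, $N(Sg^*)-g^*$ is a fixed element of $H^3(0,T_0;H)\cap C^1([0,T_0];L^\infty)$ for some $T_0>0$, and its first derivative vanishes at $t=0$. Hence $|N(Sg^*)-g^*|_T\le\frac12$ for small $T$, and the ball is mapped into itself.
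\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $g$ be the fixed point given by Proposition \ref{fix}. Then $q=Sg$ solves \eqref{Q}, so $\eta=y/Mq$ solves \eqref{F} and \eqref{FB}, with $\eta(0,y)=y$ and $\partial_t^jv(0)=v_j$ for $j\le3$. We have $q,b\in C^2L^\infty\cap C^3H$, $b\in C^4H_\rho$ and $|U-\mathbf 1|\le CT$. By \eqref{bq}, the hypotheses of Theorem \ref{reg} hold for small $T$.

Define $R(t)=\eta(t,R_0)$, $\rho(t,\eta)=\rho_0/J$ and $u(t,\eta)=v$. The velocity is Lipschitz, the density tends to zero at the boundary with $\rho_0$, and Lemma \ref{EE} gives the interior regularity. So this is a solution. Its energy is continuous by Theorem \ref{reg} and starts from the given value $\mathcal E(0)>0$. Hence $\mathcal E(t)\le2\mathcal E(0)$ on some interval $[0,T^*]\subset[0,T]$.

\medskip
\emph{Uniqueness.} Consider first two solutions on $[0,\tau]$ with the same data, both satisfying
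\begin{equation}\label{class}
\operatorname*{ess\,sup}_t\Big(\|u_r(t)\|_{L^\infty}+\int_0^1|D_tu|^2dx\Big)<\infty ,
\end{equation}
as the one just constructed does. Along their flows, $\eta_y=\exp\int_0^tu_r$ and $\eta/y=\exp\int_0^tu/r$. So $U_t$ is bounded, $|U-\mathbf 1|\le C\tau$, and $b_{tt}$ is bounded in $H_\rho$. Both satisfy \eqref{Q} with $b_t(0)=-u_0/y$. Thus $z=\delta q_t$ solves \eqref{z} with $\beta=0$ and $f=\delta n+I\delta h$. For small $\tau$,
\[
|\delta n|\le C(\tau|\delta U_t|+|\delta U|),\qquad |\delta h|\le C(|Mz|+|\delta U|),\qquad \|\delta U\|_{L^2H}\le C\tau\|z\|_{L^2H}.
\]
Lemma \ref{lin} gives
\[
\|z\|_{L^2H}+\|Mz\|_{CH_\rho}\le C\tau^{1/2}\big(\|z\|_{L^2H}+\|Mz\|_{CH_\rho}\big).
\]
So $z=0$ for small $\tau$, and the two solutions agree for a short time. This argument uses neither \eqref{D1}, \eqref{D2} nor compatibility, so it can be started at any time.

Now take any solution with bounded energy, and let $t_0$ be the last time up to which it agrees with ours. Suppose both exist beyond $t_0$. Since $|\eta-y|<d$ for our solution, continuity shows that the other one satisfies $r(t,x_1)<r_1+d<R(t)$ for a short time after $t_0$. During this time the ball $B_{r_1+d}$, where $\zeta=1$, and the shell $x\ge x_1$, where $\chi=1$, cover the star. On the ball, $\rho$ is bounded below, so $\mathcal E_E$ bounds $\mathbf u$ in $H^3\subset W^{1,\infty}$ and $\mathbf u_t$ in $L^2$. On the shell, $\mathcal E_L$ bounds $D_tu$ in $L^2(dx)$, and hence also $D_xF=r^{-2}D_tu+4\pi xr^{-4}$. Since $F=2\mu u/r$ at $x=1$, the flux $F$ is bounded there, and so is $u_r=(F+p)/\mu-2u/r$. Thus \eqref{class} holds, and the solutions agree beyond $t_0$, a contradiction. The statement about \eqref{L} follows by the change of variables.

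\medskip
\emph{Necessity of compatibility.} Take a solution with bounded energy. As just shown, it satisfies \eqref{class} for small $t$. On $r_1<y<R_0$, the energy $\mathcal E_L$ bounds $v,v_t,v_{tt}$ in $H^1$ and $\sqrt{\rho_0}\,\partial_t^3v$ in $L^2$. Let $G=F-2\mu v/\eta$. By \eqref{F}, $\partial_t^jG_y$ is bounded in $L^2$ for $j\le2$. By \eqref{FB}, $G=-\int_y^{R_0}G_y\,ds$. Hence
\[
|\partial_t^jG(t,y)|\le C(R_0-y)^{1/2}\qquad(j\le2).
\]
The same bounds make $v,v_t$ continuous and $v_{tt}$ weakly continuous in time with values in $H^1$. So the $\partial_t^jG$, $j\le2$, are continuous in time as distributions in $y$, and \eqref{F} shows that $v_t(0)=v_1$ and $v_{tt}(0)=v_2$. The inequality therefore holds for the formal derivatives at $t=0$. Letting $y\to R_0$ shows that the data are compatible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} G. Andrews, On the existence of solutions to the equation $u_{tt}=u_{xxt}+\sigma(u_x)_x$, \emph{J. Differential Equations} 35 (1980), 200--231.

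\bibitem{CLW} M. Cheng, Z. Lin, Y. Wang, Turning point principle for stability of viscous gaseous stars, arXiv:2301.07328.

\bibitem{D} R. Danchin, A Lagrangian approach for the compressible Navier-Stokes equations, arXiv:1201.6203.

\bibitem{GWW} G. Gui, C. Wang, Y. Wang, Local well-posedness of the vacuum free boundary of 3-D compressible Navier-Stokes equations, arXiv:1905.09456.

\bibitem{Hu} X. Huang, Existence and uniqueness of weak solutions of the compressible spherically symmetric Navier-Stokes equations, arXiv:1501.00262.

\bibitem{J} J. Jang, Local well-posedness of dynamics of viscous gaseous stars, \emph{Arch. Ration. Mech. Anal.} 195 (2010), 797--863; arXiv:0706.1605. Numbering refers to the arXiv version.

\bibitem{KS} A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.

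\bibitem{Li} J. Li, Global well-posedness of the 1D compressible Navier-Stokes equations with constant heat conductivity and nonnegative density, arXiv:1801.09395.

\bibitem{Liu} X. Liu, Global solutions to compressible Navier-Stokes equations with spherically symmetric motion and free boundary, arXiv:1612.07937.

\bibitem{LY} X. Liu, Y. Yuan, Local existence and uniqueness of strong solutions to the free boundary problem of the full compressible Navier-Stokes equations in 3D, arXiv:1802.00127.

\bibitem{LXZ} T. Luo, Z. Xin, H. Zeng, On nonlinear asymptotic stability of the Lane-Emden solutions for the viscous gaseous star problem, arXiv:1506.03906.

\bibitem{OM} M. Okada, T. Makino, Free boundary problem for the equation of spherically symmetric motion of viscous gas, \emph{Japan J. Indust. Appl. Math.} 10 (1993), 219--235.

\bibitem{P} R. L. Pego, Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability, \emph{Arch. Ration. Mech. Anal.} 97 (1987), 353--394.

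\bibitem{WZZ} D. Wang, J. Zhang, S. Zhu, On a local existence theorem for the evolution equation of viscous gaseous stars in a physical vacuum, arXiv:2606.22822.

\bibitem{ZD} A. A. Zlotnik, B. Ducomet, Stabilization rate and stability for viscous compressible barotropic symmetric flows with free boundary for a general mass force, \emph{Sb. Math.} 196 (2005), 1745--1799.

\end{thebibliography}

\end{document}
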